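\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\m{\mathfrak{m}}
\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\newenvironment{Proof}[1][Proof]{\par\noindent\textbf{#1:} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\Step}[1]{\par\smallskip\noindent\textbf{Step #1:}}
\numberwithin{equation}{section}

\begin{document}
\title{Stein manifolds associated with Kato manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Kato manifold $S$ of dimension $n$ whose exceptional hypersurfaces form a divisor $D$, and lift $D$ to a divisor $\widetilde D$ of the universal cover $\widetilde S$. We prove that $\widetilde S\setminus\widetilde D$ is Stein if $S$ is locally conformally K\"ahler or toric. This extends Battisti's theorem on surfaces to all dimensions. For every $n\geqslant4$ we construct an $S$ for which the conclusion fails. For an intermediate Kato surface, we show that $\widetilde S\setminus\widetilde D$ is a Riemann domain over $\C^2$ exactly when $S$ has index $1$.
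\end{abstract}
\maketitle

\section{Introduction}

Kato \cite{Ka} described the compact complex manifolds that contain a global spherical shell: they come from a modification of a ball by a gluing recalled in the next section. In dimension two they are central to the study of class VII. A proof that every minimal class VII surface with $b_2>0$ is of this kind has recently been announced \cite{OA}; we do not use it.

If $S$ is a Kato surface and $D$ is the union of its rational curves, the complement $X=\widetilde S\setminus\widetilde D$ in the universal cover is Stein. For Enoki surfaces $X\cong\C^*\times\C$, the Inoue--Hirzebruch case is due to Zaffran \cite{Za}, and the intermediate case to Battisti \cite{Ba}, who also treats an explicit family of germs in more variables. These proofs rest on normal forms, which are not available for general Kato manifolds. In higher dimension, Istrati, Otiman, Pontecorvo and Ruggiero \cite{IOP,IOPR} have described the manifolds with monomial germs and have determined which Kato manifolds are locally conformally K\"ahler (lcK). All Kato surfaces are lcK, by Brunella \cite{Br}.

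We prove that $X$ is Stein for every lcK or toric Kato manifold, in any dimension, whose exceptional hypersurfaces form a divisor $D$ (Theorem \ref{main}). This covers, in particular, every Kato manifold built from blow-ups of points. One would like to drop the hypothesis ``lcK or toric''. We show that this is impossible in each dimension $n\geqslant4$ (Theorem \ref{counter}); we do not know whether it is possible for $n=3$. In the last section we return to surfaces and answer the question at the end of \cite{Ba}: for an intermediate surface of index $1$, the manifold $X$ is a Riemann domain over $\C^2$ (Theorem \ref{riemann}).

\section{Preliminaries}

We follow the conventions of \cite{IOPR}. Let $B\subset\C^n$, $n\geqslant2$, be a ball centred at $0$. Let $\pi:B^\pi\to B$ be a proper modification, with $B^\pi$ smooth, which is an isomorphism precisely over $B\setminus\{0\}$. Then $E=\pi^{-1}(0)$ is a hypersurface. Let $\sigma$ be a holomorphic embedding of a neighbourhood of $\overline B$ into $B^\pi$ with $\sigma(0)\in E$. The \emph{Kato manifold} $S$ is obtained from $A=B^\pi\setminus\sigma(B)$ by gluing its two ends through $\sigma\circ\pi$. Its universal cover $\widetilde S$ is a chain of copies of $A$ indexed by $\Z$.

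The \emph{germ} of $S$ is $F=\pi\circ\sigma$. It is an open embedding outside $F^{-1}(0)$, and the Schwarz lemma gives $\|F(x)\|\leqslant c\|x\|$ with $c<1$. The manifold is \emph{toric} if $\pi$ and $\sigma$ are equivariant for the torus $(\C^*)^n$ in the sense of \cite[\S3]{IOPR}. In that case $F$ is a birational monomial map.

Put
\[
H=\bigcup_{m\geqslant1}F^{-m}(0),\qquad\text{so that}\qquad F^{-1}(H)=H,
\]
and let $D$ be the image of $A\cap\pi^{-1}(H)$ in $S$. This is the union of the exceptional hypersurfaces; for a minimal surface it is the union of the rational curves. We say that \emph{$D$ is a divisor} when $H$ is an analytic hypersurface of $B$. This holds in the toric case. It also holds when $\pi$ is a composition of blow-ups of points: the increasing germs $F^{-m}(0)$ then have normal crossings, hence at most $n$ components, so they stabilise. For $n\geqslant3$ it may fail \cite[Remark 6.2]{Ru}.

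Assume that $D$ is a divisor, let $\widetilde D$ be its preimage in $\widetilde S$, and set
\[
X=\widetilde S\setminus\widetilde D,\qquad U=B\setminus H .
\]
The manifold $U$ is Stein and $F:U\to U$ is an open embedding. The map $\pi$ identifies $A\setminus\pi^{-1}(H)$ with $U\setminus F(U)$, and $U$ is the disjoint union of the sets $F^j(U\setminus F(U))$, $j\geqslant0$. Hence $X$ is the direct limit of $U\xrightarrow{F}U\xrightarrow{F}\cdots$ (compare \cite[\S2]{IOPR}). In other words, $X$ is an increasing union of open sets $U_m$, $m\geqslant0$, with biholomorphisms
\begin{equation}\label{charts}
\kappa_m:U_m\to U,\qquad \kappa_{m+1}=F\circ\kappa_m\ \text{ on }U_m .
\end{equation}
Since $F^j(B)$ shrinks to $0$, the limit does not change if we shrink $B$ or conjugate the germ.

We write $\widehat K_V$ for the $\cO(V)$-hull of a compact set $K\subset V$. If $V$ is Stein, the Oka--Weil theorem says that functions holomorphic near $\widehat K_V$ are uniform limits on $\widehat K_V$ of elements of $\cO(V)$. Consequently
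\begin{equation}\label{max}
\max_{\widehat K_V}\|\Phi\|=\max_K\|\Phi\|
\end{equation}
for every $\C^r$-valued map $\Phi$ holomorphic near $\widehat K_V$.

\section{The manifold $\widetilde S\setminus\widetilde D$ is Stein in the lcK and toric cases}

In place of a normal form we use the following condition.
\begin{itemize}
\item[(M)] There are germs of meromorphic functions $g_1,\dots,g_n$ at $0\in\C^n$ such that the $g_i\circ F$ are holomorphic at $0$ and form a coordinate system centred at $0$.
\end{itemize}
It holds whenever $F$ is birational, with $g=F^{-1}$, and so for toric manifolds.

\begin{The}\label{main}
Let $S$ be a Kato manifold of any dimension for which $D$ is a divisor. If $S$ is lcK or toric, or more generally if its germ satisfies \textup{(M)}, then $\widetilde S\setminus\widetilde D$ is Stein.
\end{The}

Section \ref{s1} reduces the theorem to a statement about hulls. That statement is deduced from (M) in Section \ref{s2}, and (M) is verified for lcK manifolds in Section \ref{s3}.

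\subsection{Reduction of the problem}\label{s1}
The proof in \cite{Ba} shows that $F(U)$ is Runge in $U$. In higher dimension this can be false, however small $B$ is.

\begin{Rem}
Take $F(x,y,z)=(xy,\,xy(1+z),\,xy^2)$. This is a chart of the blow-up of the ideal $(x_1x_3,\,x_3^2,\,x_2x_3)+(x_1,x_2,x_3)^3$, so after desingularisation it is the germ of a Kato threefold. It satisfies (M), and $H=\{xy=0\}$. The circle $(\rho e^{i\theta},\rho e^{-i\theta},0)$ is mapped onto the boundary of a disc in $U$, whose centre $(\rho^2,\rho^2,0)$ is not in $F(U)$.
\end{Rem}

It is enough, however, that hulls stop growing after a fixed number of steps. The next lemma is a variant of the classical theorem on Runge exhaustions; compare the stable hull property of \cite{BF}.

\begin{Lem}\label{union}
Let a manifold $X$ be an increasing union of Stein open sets $U_m$. Suppose there is $N\geqslant1$ such that $\widehat K_{U_{m+N}}\subset U_{m+N-1}$ for every $m$ and every compact $K\subset U_m$. Then $X$ is Stein.
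\end{Lem}

\begin{Proof}
Let $K\subset U_m$ be compact and let $p\geqslant m+N$. Since $K\subset U_{p-N}$, we have $\widehat K_{U_p}\subset U_{p-1}$. Applying \eqref{max} to the elements of $\cO(U_{p-1})$ gives $\widehat K_{U_p}\subset\widehat K_{U_{p-1}}$, and the reverse inclusion is obvious. So $\widehat K_{U_p}$ is independent of $p$ for large $p$.

We can therefore exhaust $X$ by compact sets $L_j\subset\operatorname{int}L_{j+1}$, each of which is $\cO(U_p)$-convex for all large $p$. By Oka--Weil, a function holomorphic near $L_j$ can be approximated on $L_j$ by functions holomorphic near $L_{j+1}$. Iterating with summable errors, it can be approximated on $L_j$ by elements of $\cO(X)$. Given a compact subset of $X$, it follows that the functions of $\cO(U_p)$, for large $p$, are approximable on it by $\cO(X)$. Hence $\cO(X)$ separates points and provides local coordinates, and each $L_j$ is $\cO(X)$-convex.
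\end{Proof}

\subsection{The hull of $F^N(K)$ lies in $F(U)$}\label{s2}
By \eqref{charts}, the hypothesis of Lemma \ref{union} is exactly the conclusion of the following proposition.

\begin{Prop}\label{hull}
Assume \textup{(M)}. Let $\ell$ be the number of irreducible components of the germ $(H,0)$, and put $N=\ell+1$. If $B$ is small enough, then for every compact $K\subset U$ the $\cO(U)$-hull of $F^N(K)$ is contained in $F(U)$.
\end{Prop}

\begin{Proof}
Let $h_1,\dots,h_\ell$ be irreducible equations of the components of $(H,0)$, and write $h^\alpha=\prod h_j^{\alpha_j}$ for $\alpha\in\Z^\ell$. A holomorphic germ that vanishes only on $H$ is a unit times some $h^\alpha$. Since $F^{-1}(H)=H$, there is an integer $\ell\times\ell$ matrix $M$ with
\[
h^\alpha\circ F=\text{unit}\cdot h^{M\alpha}\qquad(\alpha\in\Z^\ell).
\]

\Step{1} We locate the poles of $g=(g_1,\dots,g_n)$. Write $g_i=P_i/Q_i$ with $P_i,Q_i$ coprime at $0$, hence at all nearby points, and let $Q=Q_1\cdots Q_n$. Let $x\notin H$ be close to $0$. Near $x$ the map $F$ is biholomorphic and $g_i\circ F$ is holomorphic. So $g_i$ is holomorphic near $F(x)$, and $Q_i(F(x))\neq0$. Therefore $Q\circ F=\text{unit}\cdot h^\gamma$ for some $\gamma$.

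\Step{2} We build a function that keeps hulls away from $\{Q=0\}$. The matrices $M^\ell$ and $M^{\ell+1}$ have the same image in $\Q^\ell$. So there are an integer $d\geqslant1$ and $\beta\in\Z^\ell$ with $dM^\ell\gamma=M^{\ell+1}\beta$. Then $(Q^dh^{-\beta})\circ F^N$ is a unit. Let $R$ be the constant multiple of $Q^dh^{-\beta}$ for which the unit $R\circ F^N$ takes the value $1$ at $0$.

Put $u=g\circ F$, and fix a ball $B'$ centred at $0$ on which $u^{-1}$ is defined. Now take $B$ so small that:
\begin{itemize}
\item[-] the $P_i,Q_i,h_j$ are holomorphic on $B$, and $H=\{h_1\cdots h_\ell=0\}$ in $B$;
\item[-] $u(B)\subset B'$ and $u^{-1}\circ u=\operatorname{id}$ on $B$;
\item[-] $|R\circ F^N-1|<1/2$ on $U$.
\end{itemize}
In particular $R\in\cO(U)$.

\Step{3} Let $L=F^N(K)$ and $\widehat L=\widehat L_U$. The inequality $|R-1|\leqslant1/2$ holds on $L$, hence on $\widehat L$. So $Q$ has no zero on $\widehat L$, and $g$ is holomorphic near $\widehat L$. We now use \eqref{max} three times.

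First, $g(L)=u(F^\ell(K))\subset B'$, so $g(\widehat L)\subset B'$ and $G=u^{-1}\circ g$ is holomorphic near $\widehat L$. Second, $G(L)=F^\ell(K)\subset B$, so $G(\widehat L)\subset B$. Third, $F\circ G-\operatorname{id}$ vanishes on $L$, so it vanishes on $\widehat L$.

Every $x\in\widehat L$ therefore equals $F(G(x))$ with $G(x)\in B$. Finally $G(x)\notin H$, because $F(H)\subset H$ and $x\notin H$.
\end{Proof}

\begin{Rem}
Lemma \ref{union} and Proposition \ref{hull} do not use $\pi$. They show that the direct limit of $B\setminus H$ is Stein for any germ $F$ with $\|F(x)\|\leqslant c\|x\|$, $c<1$, that satisfies (M), and any hypersurface $H\ni0$ with $F^{-1}(H)=H$ outside which $F$ is an open embedding.
\end{Rem}

\subsection{An lcK manifold satisfies (M)}\label{s3}
By \cite{IOPR}, $S$ is lcK if and only if $B^\pi$ is K\"ahler. The following standard argument thus completes the proof of Theorem \ref{main}.

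\begin{Lem}
If $B^\pi$ carries a K\"ahler form $\omega$, then \textup{(M)} holds.
\end{Lem}

\begin{Proof}
Let $E_j$ be the components of $E$ and $s_j$ the canonical sections of $\cO(E_j)$. Choose smooth metrics on these bundles, with curvature forms $\theta_j$, so that $dd^c\log|s_j|=[E_j]-\theta_j$. Write $\pi_*\omega=dd^c\phi$ with $\phi$ plurisubharmonic on $B$. The closed positive current $dd^c(\phi\circ\pi)$ equals $\omega$ off $E$, so it is $\omega+\sum a_j[E_j]$ with real $a_j$. The function $\psi=\phi\circ\pi-\sum a_j\log|s_j|$ then satisfies
\[
\omega=-\sum a_j\theta_j+dd^c\psi ,
\]
and is smooth by elliptic regularity. Let $V$ be the preimage of a smaller ball $B_1$. The right-hand side stays positive on $V$ when the $a_j$ are replaced by nearby rationals. Hence some line bundle $\mathcal L=\cO(-\sum m_jE_j)$ is positive on $V$, which is a weakly pseudoconvex K\"ahler manifold.

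Let $p=\sigma(0)$. For large $r$, the bundle $\mathcal L^r$ keeps positive curvature when its metric is multiplied by a function that is smooth and positive off $p$, equals $\|\sigma^{-1}\|^{-2(n+1)}$ near $p$, and equals $1$ outside a compact set. The multiplier ideal is $\m_p^2$. Nadel's vanishing theorem on weakly pseudoconvex K\"ahler manifolds \cite[Theorem 5.11]{De} gives $H^1(V,K_V\otimes\mathcal L^r\otimes\m_p^2)=0$. So $K_V\otimes\mathcal L^r$ has sections $\tau_0,\dots,\tau_n$ such that $\tau_0(p)\neq0$ and the $\tau_i/\tau_0$ are coordinates centred at $p$.

This bundle is trivial on $V\setminus E\cong B_1\setminus\{0\}$. There the $\tau_i$ become holomorphic functions, which extend to $B_1$ by Hartogs' theorem. Their quotients are the required $g_i$.
\end{Proof}

\section{The manifold $\widetilde S\setminus\widetilde D$ is not always Stein}

\begin{The}\label{counter}
For every $n\geqslant4$ there is a Kato manifold $S$ of dimension $n$ such that $D$ is a divisor and $\widetilde S\setminus\widetilde D$ is not holomorphically convex.
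\end{The}

Use coordinates $(h,z,t,y,\xi)$ on $\C^4\times\C^{n-4}$, put
\[
a=ty,\qquad b=ty+h(1+hz),\qquad s=a+b,
\]
and define
\begin{equation}\label{germ}
F(h,z,t,y,\xi)=\bigl(h^4(1+hs),\ h/2,\ ht,\ hyb,\ h^2\xi\bigr).
\end{equation}
The differential of $F$ at $0$ has norm $1/2$, so $F(\overline B)\subset B$ for small balls $B$. In such a ball $F^{-1}(0)=F^{-1}(\{h=0\})=\{h=0\}$. Hence $H=\{h=0\}$.

The germ contains the map $(t,y,b)\mapsto(t,ty+b,yb)$, which is essentially the one Wermer \cite{We} used to produce a non-Runge polydisc. Forn\ae ss \cite{Fo} turned Wermer's example into a non-Stein increasing union of Stein manifolds. Our task is to obtain the same effect by iterating a single Kato germ. The modification we need is not K\"ahler, and its construction follows the idea of Hironaka's example \cite{Hi}.

\subsection{The map $F$ is the germ of a Kato manifold}

\begin{Prop}\label{iskato}
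There are a proper modification $\pi$ of $\C^n$ with smooth source, which is an isomorphism over $\C^n\setminus\{0\}$, and a local biholomorphism $\sigma$ at $0$, such that $F=\pi\circ\sigma$.
\end{Prop}

\begin{Proof}
Let $x_1,\dots,x_n$ be the coordinates of the target and $\m$ the ideal of $0$ in $\C[x]$. In this proof, $h,s,t,w,\xi,v,\zeta$ denote the rational functions
\[
h=2x_2,\quad s=\frac{x_1-h^4}{h^5},\quad t=\frac{x_3}h,\quad w=\frac{x_4}h,\quad \xi=\frac{(x_5,\dots,x_n)}{h^2},
\]
\[
v=\frac{s^2-4tw}{h^2},\qquad \zeta=\frac{v-1}h .
\]
Their pull-backs by $F$ are $h,\ s,\ t,\ yb,\ \xi,\ (1+hz)^2$ and $2z+hz^2$.

\Step{1} A singular model. Consider the rings
\[
R_1=\C[h,s,t,w,v,h\xi]\ \subset\ R_2=\C[h,s,t,w,\zeta,\xi].
\]
They contain $\C[x]$, and $\m R_i=hR_i$. They are the coordinate rings of the hypersurfaces
\[
Y_1=\{s^2-4tw=h^2v\},\qquad Y_2=\{s^2-4tw=h^2(1+h\zeta)\}
\]
of $\C^{n+1}$. Write the listed generators of $R_i$ as fractions $P/h^d$, with $P\in\C[x]$ and a common $d\geqslant1$. Let $I_i\subset\C[x]$ be the ideal generated by these numerators and by $\m^d$. Its zero set is $\{0\}$, and $\C[x][I_i/h^d]=R_i$. So $Y_i$ is an affine chart of the blow-up of $I_i$.

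Let $W$ be the blow-up of $I_1I_2$. Since $I_1R_2=h^dR_2$ is principal, $Y_2$ is a Zariski open subset of $W$. The morphism from $W$ to the blow-up of $I_1$ extends the natural map $Y_2\to Y_1$. Let $C\subset W$ be its fibre over the point of $Y_1$ where $v=1$ and the other coordinates vanish. Then $C$ is compact, and
\[
C\cap Y_2=\{h=s=t=w=0\}=\operatorname{Sing}Y_2 .
\]

\Step{2} Resolution away from $C$. The singular locus of $W\setminus C$ lies over $0$ and is contained in the closed set $W\setminus Y_2$. By Hironaka's theorem, $W\setminus C$ is resolved by blowing up a subscheme supported on this locus. Blow up the closure of that subscheme in $W$. We get $W_1\to W$, an isomorphism over $Y_2$ and over $\C^n\setminus\{0\}$, with $W_1$ smooth outside the compact preimage $C_1$ of $C$.

\Step{3} Choice of a branch. Let $V\subset W_1$ be the preimage of $\{|v-1|<1\}\subset Y_1$. It is an open neighbourhood of $C_1$ on which $h,s,t,w$ and the principal root $\sqrt v$ are holomorphic. In $V\cap\{h\neq0\}$, the hypersurface $\{t=0\}$ is the disjoint union of the two sets $\{t=0,\ s=\pm h\sqrt v\}$. Let $Z$ be the closure in $V$ of the one with the sign $+$. It is a hypersurface of $V$, so its ideal is invertible on the manifold $V\setminus C_1$. The blow-up of $V$ along $Z$ therefore glues with $W_1\setminus C_1$. This gives a proper modification $W_2\to W_1$, which is an isomorphism outside $C_1$.

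Near the origin of $Y_2$, define $z$ by $\zeta=2z+hz^2$ and $z(0)=0$, so that $\sqrt v=1+hz$. Put $a=(s-h\sqrt v)/2$ and $b=a+h(1+hz)$. In the ambient coordinates $(h,z,a,t,w,\xi)$ we have $Y_2=\{ab=tw\}$, and $Z$ is the submanifold $\{t=a=0\}$. The chart $a=ty$ of the blow-up is given by $w=yb$. It is smooth, with coordinates $(h,z,t,y,\xi)$, and its projection to $\C^n$ is \eqref{germ}.

Finally, resolve the singularities of $W_2$ without changing its smooth locus. We let $\pi$ be the resulting map to $\C^n$ and $\sigma$ the above chart.
\end{Proof}

Restricting $\pi$ over a small ball $B$, we obtain a Kato manifold $S$ with germ $F$, for which $D$ is a divisor. We take $B$ so small that $|hz|<1/2$ and $|hs|<1/2$ on $B$.

\subsection{A compact set whose hull is not compact}
For small $\rho>0$ let
\[
K=\{h=\rho^2/3,\ z=0,\ |t|=\rho,\ |y|\leqslant\rho,\ \xi=0\}\subset U .
\]

\begin{Prop}\label{escape}
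For every $m\geqslant0$, the $\cO(U)$-hull of $F^{m+1}(K)$ is not contained in $F(U)$.
\end{Prop}

\begin{Proof}
We first find a zero of $b$ on $F^m(K)$, and then a disc attached to $F^{m+1}(K)$.

\Step{1} The function $u=a/h$ on $U$ satisfies
\[
\frac bh=u+1+hz,\qquad u\circ F=\frac{u\,(u+1+hz)}{1+hs}.
\]
Hence $|u|\geqslant3$ implies $|u\circ F|\geqslant3$, and $u=0$ implies $u\circ F=0$. On the disc $K\cap\{t=\rho\}$ we have $u=3y/\rho$. So $u\circ F^m$ vanishes at the centre of this disc and has modulus at least $3$ on its boundary. Since $|1+hz|<3/2$ on $B$, Rouch\'e's theorem shows that $(b/h)\circ F^m$ has a zero in the disc. We obtain a point $p\in F^m(K)$ with $b(p)=0$.

\Step{2} The image of $p$ has the form $F(p)=(h',z',t',0,0)$. The map $F$ commutes with the rotations $(t,y)\mapsto(e^{i\theta}t,e^{-i\theta}y)$, and these preserve $K$. So $F^{m+1}(K)$ contains the circle $(h',z',e^{i\theta}t',0,0)$. This circle bounds a disc in $U$. Its centre $q=(h',z',0,0,0)$ therefore belongs to the hull.

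Suppose that $q=F(p^*)$ with $p^*\in U$. The first three components of \eqref{germ} give $h(p^*)=h(p)$, $s(p^*)=s(p)$ and $t(p^*)=0$. Write $h$ for the common value of the first coordinate. From $a(p^*)=0$ and $b(p)=0$ we get
\[
s(p^*)=h\bigl(1+hz(p^*)\bigr),\qquad s(p)=-h\bigl(1+hz(p)\bigr).
\]
Thus $hz(p)+hz(p^*)=-2$, which contradicts $|hz|<1/2$ on $B$.
\end{Proof}

By \eqref{charts} and Proposition \ref{escape}, the $\cO(X)$-hull of $\kappa_0^{-1}(K)$ meets $U_{m+1}\setminus U_m$ for every $m$. It is not compact, which proves Theorem \ref{counter}.

\section{Riemann domains}

Now let $S$ be an intermediate Kato surface. By Favre \cite{Fa} (see also \cite[\S3]{Ba}), its germ is conjugate to
\begin{equation}\label{favre}
\varphi(z,\zeta)=\Bigl(\lambda\zeta^sz+\sum_{i=1}^{s}c_i\zeta^i+c_0\zeta^{\frac{sk}{k-1}},\ \zeta^k\Bigr).
\end{equation}
Here $k\geqslant2$, $s\geqslant1$, $\lambda\neq0$, $\gcd(k,\{i\geqslant1:c_i\neq0\})=1$, and $c_0=0$ unless $k-1$ divides $s$. We have $H=\{\zeta=0\}$. The surface has \emph{index $1$} when $k-1$ divides $s$.

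Battisti proved that $TX$ is holomorphically trivial if and only if the index is $1$, and asked whether $X$ is then a Riemann domain over $\C^2$ \cite[\S4]{Ba}. This is an instance of the immersion problem for parallelisable Stein manifolds \cite{Fc}. For the surfaces attached to H\'enon maps \cite{DO} the answer is clear, since $X$ is the escaping set of the map.

\begin{The}\label{riemann}
Let $S$ be an intermediate Kato surface. There is a locally biholomorphic map $\widetilde S\setminus\widetilde D\to\C^2$ if and only if $S$ has index $1$.
\end{The}

Let $\mathcal E$ be the set of locally biholomorphic maps $\C^2\to\C^2$. For $b\in\C$ define $\iota_b:\C^*\times\C\to\C^2$ by $\iota_b(x,y)=(x,(y+b)/x)$, and put $\iota=\iota_0$. The proof rests on the following lemma. The device of prescribing the integrals of a function $e^g$ along arcs goes back to Gunning and Narasimhan \cite{GN}.

\begin{Lem}\label{approx}
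Let $k,q\geqslant1$ be coprime, let $c\in\C^*$, and put $\phi(x,y)=(x^k,y+cx^{-q})$. Let $K$ be a compact subset of $\{x\neq0,\ |y|\leqslant|cx^{-q}|/(2k)\}$. Then each $\iota_b$ is a uniform limit on $K$ of maps $\Theta\circ\iota\circ\phi$ with $\Theta\in\mathcal E$.
\end{Lem}

\begin{Proof}
Put $\delta=1/(2k)$, $p=q+k$ and $\eta=1+yx^q/c$. Then
\[
\iota\circ\phi(x,y)=(x^k,\,cx^{-p}\eta).
\]
On $K$, the variable $x$ stays in a closed round annulus $\mathcal A\subset\C^*$, and $\eta$ stays in $\Delta=\{|\eta-1|\leqslant\delta\}$. Let $\Sigma=[0,1]\cup\Delta$. We write $(u,v)$ for the coordinates of $\C^2$.

\Step{1} Let $G=\sum G_\nu(x)\chi_\nu(\eta)$ be a finite sum, with $G_\nu$ holomorphic near $\mathcal A$ and $\chi_\nu$ continuous on $\Sigma$, zero near $0$ and constant on $\Delta$. We claim that $G$ is a uniform limit on $\mathcal A\times\Sigma$ of functions $g(x^k,cx^{-p}\eta)$ with $g\in\C[u,v]$.

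By Laurent expansion we may assume $G=x^m\chi(\eta)$. As $\gcd(k,p)=1$, there are $i,j\geqslant0$ with $ki-pj=m$. Under the substitution $(u,v)=(x^k,cx^{-p}\eta)$ we have
\[
u^iv^j=c^jx^m\eta^j,\qquad u^pv^k=c^k\eta^k .
\]
So it suffices to approximate $\chi(\eta)\eta^{-j}$ on $\Sigma$ by polynomials in $\eta^k$. On $\Sigma\setminus\{0\}$ we have $|\arg\eta|<\pi/(2k)$. Hence $\eta\mapsto\eta^k$ maps $\Sigma$ homeomorphically onto a compact set with connected complement, and Mergelyan's theorem applies.

\Step{2} Fix $\varepsilon>0$ and put $\theta_\varepsilon(x,y)=x+\varepsilon x^{-k}(y+b)$. We claim that $\theta_\varepsilon$ is a uniform limit on $K$ of functions $\theta\circ\iota\circ\phi$, where
\[
\theta(u,v)=\int_0^ve^{g(u,v')}\,dv',\qquad g\in\C[u,v].
\]
In terms of $\eta$ we have
\[
\theta_\varepsilon=cx^{-p}\bigl(f(x)+\varepsilon(\eta-1+\delta)\bigr),\qquad
\theta\circ\iota\circ\phi=cx^{-p}\int_0^\eta e^{g(x^k,\,cx^{-p}\eta')}\,d\eta',
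\]
where $f(x)=c^{-1}x^p(x+\varepsilon bx^{-k})-\varepsilon\delta$. We integrate along $[0,1-\delta]$ and then along a segment in $\Delta$.

Choose $M>\max_{\mathcal A}|f|$. There are holomorphic functions $G_1,G_2,G_3$ near $\mathcal A$ with
\[
e^{G_1}=\frac{2(M+f)}{1-\delta},\qquad e^{G_2}=\frac{-2M}{1-\delta},\qquad e^{G_3}=\varepsilon .
\]
Take $\chi_1,\chi_2,\chi_3:\Sigma\to[0,1]$ as in Step 1 which agree, outside a subset of $[0,1-\delta)$ of small length, with the indicator functions of the two halves of $[0,1-\delta)$ and of $\Delta$. The function $G=\sum G_\nu\chi_\nu$ is bounded independently of this length. As the length tends to $0$, the integral $\int_0^\eta e^G\,d\eta'$ therefore tends to $f(x)+\varepsilon(\eta-1+\delta)$, uniformly on $\mathcal A\times\Delta$. Approximating $G$ by Step 1 proves the claim.

\Step{3} For such a $\theta$, the map
\[
\Theta=\Bigl(\theta,\ \frac{\theta^k-u}{k\varepsilon}\Bigr)
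\]
has Jacobian $e^g/(k\varepsilon)$, so it belongs to $\mathcal E$. By Step 2, for fixed $\varepsilon$ the maps $\Theta\circ\iota\circ\phi$ approximate $\bigl(\theta_\varepsilon,(\theta_\varepsilon^k-x^k)/(k\varepsilon)\bigr)$ on $K$. As $\varepsilon\to0$, this last map tends to $(x,(y+b)/x)$ uniformly on $K$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{riemann}]
A Riemann domain has trivial tangent bundle, so the condition is necessary by \cite[\S4]{Ba}. Conversely, suppose that $s=a(k-1)$ with $a\geqslant1$ an integer. In the coordinates $x=\zeta$, $y=z\zeta^{-a}$, the germ \eqref{favre} becomes
\[
\varphi(x,y)=\Bigl(x^k,\ \lambda y+c_0+\sum_{i=1}^{l}\gamma_ix^{-e_i}\Bigr),
\]
with $\gamma_i\neq0$, $e_1>\dots>e_l\geqslant a$ and $\gcd(k,e_1,\dots,e_l)=1$. We use \eqref{charts} with $F=\varphi$. We may assume that $U\subset\{0<|x|<r,\ |y|<r|x|^{-a}\}$, with $r$ as small as we wish.

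\Step{1} We factor $\varphi$. Put $d_0=k$, $d_i=\gcd(d_{i-1},e_i)$, $k_i=d_{i-1}/d_i$ and $q_i=e_i/d_i$. Then $d_l=1$, and $k_i,q_i$ are coprime. Setting
\[
\phi_i(x,y)=(x^{k_i},\,y+\gamma_ix^{-q_i}),\qquad \tau(x,y)=(x,\,\lambda y+c_0),
\]
we have $\varphi=\phi_1\circ\dots\circ\phi_l\circ\tau$. In this composition $\phi_i$ is applied to the point $(x^{d_i},y_i)$, where
\[
y_i=\lambda y+c_0+\sum_{j>i}\gamma_jx^{-e_j}.
\]
On $U$ we have $|y_ix^{e_i}|=O(r)$. So for small $r$ this point lies in the region where Lemma \ref{approx} applies to $\phi_i$.

\Step{2} Let $K\subset U$ be compact and $\Theta\in\mathcal E$. The map $\iota$ is $\iota_{-c_0}\circ\tau$ followed by the linear map $(u,v)\mapsto(u,v/\lambda)$. Apply Lemma \ref{approx} to $\phi_l$ with $b=-c_0$, and then to $\phi_{l-1},\dots,\phi_1$ with $b=0$. Since $\mathcal E$ is closed under composition, we find that $\Theta\circ\iota$ is a uniform limit on $K$ of maps $\Theta'\circ\iota\circ\varphi$ with $\Theta'\in\mathcal E$.

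\Step{3} Exhaust $X$ by compact sets $K_m\subset U_m$ with $K_m\subset\operatorname{int}K_{m+1}$ and $\operatorname{int}K_0\neq\emptyset$. Start from $\Theta_0=\operatorname{id}$. By Step 2 and \eqref{charts}, we can choose $\Theta_m\in\mathcal E$ inductively so that the local biholomorphisms $\psi_m=\Theta_m\circ\iota\circ\kappa_m:U_m\to\C^2$ satisfy
\[
\|\psi_{m+1}-\psi_m\|<2^{-m}\varepsilon\quad\text{on }K_m .
\]
They converge locally uniformly to a holomorphic map $\psi:X\to\C^2$. If $\varepsilon$ is small, the Cauchy estimates show that $d\psi$ is invertible at some interior point of $K_0$. Since $X$ is connected, Hurwitz's theorem applied to the Jacobians shows that $d\psi$ is invertible everywhere.
\end{Proof}

\begin{Rem}
We leave three questions open. Is $X$ Stein for every Kato threefold for which $D$ is a divisor? If $S$ is lcK but $D$ is not a divisor, is the complement of the closure of $\widetilde D$ Stein? Can the map in Theorem \ref{riemann} always be chosen injective?
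\end{Rem}

\begin{thebibliography}{99}
\bibitem{Ba} L. Battisti, \emph{Surfaces de Stein associ\'ees aux surfaces de Kato interm\'ediaires}, arXiv:1007.5461.
\bibitem{BF} L. Boc Thaler and F. Forstneri\v c, \emph{A long $\C^2$ without holomorphic functions}, Anal. PDE 9 (2016), 2031--2050.
\bibitem{Br} M. Brunella, \emph{Locally conformally K\"ahler metrics on Kato surfaces}, Nagoya Math. J. 202 (2011), 77--81.
\bibitem{De} J.-P. Demailly, \emph{Analytic methods in algebraic geometry}, International Press, 2012.
\bibitem{DO} G. Dloussky and K. Oeljeklaus, \emph{Surfaces de la classe $\mathrm{VII}_0$ et automorphismes de H\'enon}, C. R. Acad. Sci. Paris 328 (1999), 609--612.
\bibitem{Fa} C. Favre, \emph{Classification of 2-dimensional contracting rigid germs and Kato surfaces: I}, J. Math. Pures Appl. 79 (2000), 475--514.
\bibitem{Fo} J. E. Forn\ae ss, \emph{An increasing sequence of Stein manifolds whose limit is not Stein}, Math. Ann. 223 (1976), 275--277.
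\bibitem{Fc} F. Forstneri\v c, \emph{Noncritical holomorphic functions on Stein manifolds}, Acta Math. 191 (2003), 143--189.
\bibitem{GN} R. C. Gunning and R. Narasimhan, \emph{Immersion of open Riemann surfaces}, Math. Ann. 174 (1967), 103--108.
\bibitem{Hi} H. Hironaka, \emph{An example of a non-K\"ahlerian complex-analytic deformation of K\"ahlerian complex structures}, Ann. of Math. 75 (1962), 190--208.
\bibitem{IOP} N. Istrati, A. Otiman and M. Pontecorvo, \emph{On a class of Kato manifolds}, arXiv:1905.03224.
\bibitem{IOPR} N. Istrati, A. Otiman, M. Pontecorvo and M. Ruggiero, \emph{Toric Kato manifolds}, arXiv:2010.14854.
\bibitem{Ka} Ma. Kato, \emph{Compact complex manifolds containing ``global'' spherical shells I}, Proc. Int. Symp. Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 45--84.
\bibitem{OA} OpenAI, \emph{Global spherical shells on minimal surfaces of class VII}, preprint, September 2026, github.com/openai/math.
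\bibitem{Ru} M. Ruggiero, \emph{Strict germs on normal surface singularities}, arXiv:2512.24699.
\bibitem{We} J. Wermer, \emph{An example concerning polynomial convexity}, Math. Ann. 139 (1959), 147--150.
\bibitem{Za} D. Zaffran, \emph{Serre problem and Inoue--Hirzebruch surfaces}, Math. Ann. 319 (2001), 395--420.
\end{thebibliography}
\end{document}
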